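\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\Hom}{\opn{Hom}}
\newcommand{\RHom}{\opn{RHom}}
\newcommand{\Ext}{\opn{Ext}}
\newcommand{\Cdim}{\opn{Cdim}}
\newcommand{\Grank}{\opn{Grank}}
\newcommand{\GKdim}{\opn{GKdim}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\en}{\mathrm{e}}
\newcommand{\bd}{\mathrm{b}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\kk}{\Bbbk}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bA}{\bar{A}}
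\newcommand{\bR}{\bar{R}}

\title{Multiplicities of Injectives in Rigid Dualizing Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a noetherian algebra with a rigid dualizing complex $R$.
Assume that $A$ is countably generated, or that it has a resolution by
finitely generated projective bimodules. We prove that the
indecomposable injective attached to a prime ideal $\fp$ occurs in just
one term of the minimal injective resolution of $R$, with multiplicity
the Goldie rank of $A/\fp$, and that every other indecomposable
injective occurs infinitely often. The first assertion was known for
filtered algebras under an Auslander hypothesis. We need neither a
filtration nor the Auslander property. The main step is to show that the
left and right duals of a noetherian bimodule are isomorphic.
\end{abstract}

\maketitle

\setcounter{section}{-1}
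\section{Introduction}

The minimal injective resolution of Grothendieck's dualizing complex
over an affine commutative algebra can be written down in full. Every
indecomposable injective occurs once, in degree minus the transcendence
degree of its residue field. Dualizing complexes over noncommutative
rings were defined by Yekutieli \cite{Ye}, and Van den Bergh \cite{VdB}
singled out the rigid ones, which are unique when they exist. Our
subject is the noncommutative form of this description.

The first results dealt with the resolution of the ring itself, for
enveloping algebras of solvable Lie algebras \cite{BM, Mal, BL} and for
fully bounded or PI rings of finite injective dimension \cite{Br, SZ}.
The most general multiplicity formula for rigid dualizing complexes that
we know is due to Yekutieli and Zhang \cite[Theorem 0.1]{YZ3}. They
assume that $A$ has a filtration whose associated graded ring is
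connected, noetherian and has an Auslander balanced dualizing complex.
They prove that the injective attached to a prime $\fp$ occurs only in
degree $-\Cdim A/\fp$, with multiplicity the Goldie rank of $A/\fp$. In
their proof the filtration provides dualizing complexes over the factor
rings, and the Auslander property controls the passage to rings of
fractions. We show that rigidity can do both jobs.

We fix a field $\kk$. Rings are $\kk$-algebras, noetherian means left
and right noetherian, and modules are left modules by default. Put
$A^{\en} := A \otimes_{\kk} A^{\op}$. Let us call $A$ {\em admissible}
if at least one of the following holds.
\begin{enumerate}
\item[(A1)] $A$ is countably generated as a $\kk$-algebra.
\item[(A2)] $A$ has a resolution, possibly infinite, by finitely
generated projective $A^{\en}$-modules.
\end{enumerate}
Affine algebras satisfy (A1), and so do the filtered algebras above.
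Condition (A2) holds if $A^{\en}$ is noetherian, if $A$ is homologically
smooth, or if $A$ is a noetherian Hopf algebra (Example \ref{exa.hopf}).

For a prime ideal $\fp$ of a noetherian ring $A$, let $Q(\fp)$ be the
simple artinian ring of fractions of $A/\fp$. Its length is the Goldie
rank $\Grank A/\fp$. Let $J(\fp)$ be the injective hull over $A$ of a
uniform left ideal of $A/\fp$.

\begin{thm} \label{thm.main}
Let $A$ be an admissible noetherian ring with a rigid dualizing complex
$R$, and let $R \to I$ be a minimal injective resolution of $R$ as a
complex of $A$-modules. Let $\fp$ be a prime ideal and $Q := Q(\fp)$.
\begin{enumerate}
\item There is exactly one integer $t = t(\fp)$ with
$\Ext^{t}_{Q^{\en}}(Q, Q^{\en}) \neq 0$. The multiplicity of $J(\fp)$ in
$I^i$ is
\[ \mu_i(\fp) = \begin{cases}
\Grank A/\fp & \text{if } i = -t(\fp), \\
0 & \text{otherwise.} \end{cases} \]
\item If $R$ is Auslander, then $t(\fp) = \Cdim A/\fp$.
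\end{enumerate}
\end{thm}

The number $t(\fp)$ is the invariant $\opn{H_1tr} Q$ of
\cite[Definition 1.1]{YZ4}, a variant of the homological transcendence
degree. So part (1) has the same form as the commutative statement.
Under the hypotheses of \cite[Theorem 0.1]{YZ3} the rigid dualizing
complex is Auslander \cite[Section 6]{YZ1}, so that theorem is a special
case.

A noncommutative ring usually has many indecomposable injectives besides
the $J(\fp)$. For hulls of simple modules, over a ring with no nonzero
artinian factor ring, it is shown in \cite[Proposition 5.5]{YZ3} that
each multiplicity is zero or infinite. The next theorem applies to all
of these injectives. Together with Theorem \ref{thm.main} it determines
the total multiplicity of every indecomposable injective, as a natural
number or $\infty$.

\begin{thm} \label{thm.wild}
Let $A$, $R$ and $I$ be as in Theorem \textup{\ref{thm.main}}, and let
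$E$ be an indecomposable injective $A$-module not of the form $J(\fp)$.
Then $E$ has infinite multiplicity in some term of $I$. If $R$ is
Auslander, this happens in $I^{-n}$, where $n$ is the least canonical
dimension of a nonzero finitely generated submodule of $E$.
\end{thm}

Such an $E$ can have finite positive multiplicity in another term; see
Example \ref{exa.sl3}. Both theorems rest on the following result.

\begin{thm} \label{thm.sym}
Let $A$ be an admissible noetherian ring with a rigid dualizing complex
$R$.
\begin{enumerate}
\item If the $A$-bimodule $M$ is finitely generated on both sides, then
\[ \RHom_A(M, R) \cong \RHom_{A^{\op}}(M, R) \]
in the derived category of bimodules. In particular $R$ is bifinite, and
$M$ has the same grade on the left and on the right.
\item Every factor ring of $A$ has a rigid dualizing complex, and this
complex is induced by $R$.
\end{enumerate}
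\end{thm}

Bifiniteness was left open in \cite[proof of Lemma 2.1]{YZ3}, even for
filtered rings. The symmetry of the canonical dimension is asked about in
\cite[Question 6.4]{BMc}; part (1) settles it for admissible rings and
bimodules finitely generated on both sides. In the graded and filtered
settings, symmetry and traces were obtained from local duality
\cite{VdB, YZ1}. For homologically smooth algebras, part (1) is a form of
the familiar relation between left adjoints, right adjoints and Serre
functors. Lauritzen and Thomsen \cite{LT} have recently compared the two
duals of a bimodule over division algebras that satisfy finiteness
conditions like (A2).

\begin{cor} \label{cor.gor}
Let $A$ be a noetherian ring of one of the following kinds.
\begin{enumerate}
\item[(a)] A skew Calabi-Yau algebra of dimension $n$.
\item[(b)] A connected graded AS-Gorenstein algebra of injective
dimension $n$.
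\item[(c)] An AS-Gorenstein Hopf algebra of injective dimension $n$ with
bijective antipode.
\end{enumerate}
In the minimal injective resolution of the module $A$, the injective
$J(\fp)$ occurs only in degree $n - t(\fp)$, and there with multiplicity
$\Grank A/\fp$. If $A$ is Auslander Gorenstein, this degree is the least
$i$ with $\Ext^i_A(A/\fp, A) \neq 0$.
\end{cor}

This covers the group algebras of all polycyclic-by-finite groups. Those
of exponential growth have no filtration of the kind used in \cite{YZ3}
(Example \ref{exa.group}).

It is asked in the introduction of \cite{YZ1} whether rigid dualizing
complexes are always Auslander. For fully bounded noetherian (FBN) rings
our method gives an answer, and with it the whole resolution. Compare
\cite[Theorem 0.4 and Proposition 7.4]{YZ3}.

\begin{thm} \label{thm.fbn}
Let $A$ be an admissible FBN ring, or any noetherian PI ring. Then a
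rigid dualizing complex $R$ over $A$ is Auslander, and the terms of its
minimal injective resolution are
\[ I^i \cong \bigoplus_{\Cdim A/\fp \, = \, -i} J(\fp)^{\Grank A/\fp} . \]
\end{thm}

Two questions are not settled here. We do not know whether admissibility
can be dropped in general, or whether $-t(\fp)$ is always the grade of
$A/\fp$ when $R$ is not assumed to be Auslander. Remark \ref{rem.open}
says what we can prove about each.

Theorem \ref{thm.sym} is proved in Sections 3 and 4, Theorem
\ref{thm.main} in Section 5, and Theorem \ref{thm.wild} in Section 6.
Corollary \ref{cor.gor} is proved in Section 7 and Theorem \ref{thm.fbn}
in Section 8.

\section{Definitions and Notation}

From now on $A$ is a noetherian ring. We write $\otimes$ for
$\otimes_{\kk}$, ``finite'' for finitely generated, and $\sD(A)$ for the
derived category of $A$-modules. Right modules are $A^{\op}$-modules.
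Every statement has a mirror image obtained by exchanging left and right,
and we use these freely. For torsion modules, rings of fractions and FBN
rings see \cite{GW}.

\begin{dfn} \cite{Ye}
A complex $R \in \sD^{\bd}(A^{\en})$ is {\em dualizing} if it has finite
injective dimension and finite cohomology modules on each side, and the
canonical morphisms $A \to \RHom_A(R,R)$ and
$A \to \RHom_{A^{\op}}(R,R)$ are isomorphisms.
\end{dfn}

The following facts are in \cite[Section 1]{YZ1}. We may, and always do,
take $R$ to be a bounded complex of bimodules that are injective on each
side. Put
\[ D := \Hom_A(-,R), \qquad D^{\op} := \Hom_{A^{\op}}(-,R) . \]
These functors are inverse dualities between the bounded derived
categories of finite left and right modules. The biduality map
$X \to D^{\op} D X$ respects any additional right action on $X$.

Suppose $R$ lies in degrees $a, \ldots, b$. The double-Ext spectral
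sequence \cite[Proposition 1.7]{YZ1} gives each finite module $X$ a
functorial filtration
\begin{equation} \label{eq.filt}
X = F^a X \supseteq F^{a+1} X \supseteq \cdots \supseteq F^{b+1} X = 0 ,
\end{equation}
in which $F^p X / F^{p+1} X$ is, functorially in $X$, a subquotient of
$\Ext^p_{A^{\op}}(\Ext^p_A(X,R),R)$.

\begin{dfn} \cite[2.1]{YZ1}
The {\em grade} of a finite module $X$ is
$j_R(X) := \inf \{ i \mid \Ext^i_A(X,R) \neq 0 \}$. The complex $R$ is
{\em Auslander} if $j_R(Y) \geq i$ for all finite $X$, all $i$ and all
submodules $Y \subseteq \Ext^i_A(X,R)$, and the mirror condition holds.
In that case $\Cdim X := -j_R(X)$ is the {\em canonical dimension}.
\end{dfn}

By \cite[2.10]{YZ1}, $\Cdim$ is an exact dimension function. Thus the
dimension of an extension is the larger of the dimensions of its two
ends, and a finite torsion $A/\fp$-module has smaller dimension than
$A/\fp$.

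Let $P_A \to A$ be the bar resolution, a complex of free
$A^{\en}$-modules in degrees $\leq 0$. For bounded below complexes $X$ of
left modules and $Y$ of right modules, put
\[ \Phi_A(X,Y) := \Hom_{A^{\en}}(P_A, X \otimes Y) . \]
This bounded below complex represents $\RHom_{A^{\en}}(A, X \otimes Y)$.
If $X$ is a complex of $(A,B)$-bimodules and $Y$ is a complex of
$(C,A)$-bimodules, then $\Phi_A(X,Y)$ is a complex of $(C,B)$-bimodules.
We omit the subscript when the ring is $A$.

\begin{dfn} \cite[8.1]{VdB}
A dualizing complex $R$ is {\em rigid} if $R \cong \Phi(R,R)$ in
$\sD(A^{\en})$.
\end{dfn}

\begin{dfn}
Let $R$ be a dualizing complex over $A$.
\begin{enumerate}
\item $R$ is {\em bifinite} \cite[1.3]{YZ3} if for every bimodule $M$
finite on both sides, the cohomologies of $DM$ and $D^{\op}M$ are finite
on both sides.
\item $R$ is {\em symmetric} if $DM \cong D^{\op}M$ in $\sD(A^{\en})$ for
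every such $M$.
\item $R$ {\em preserves annihilators} if, for every ideal $\fb$ and
finite module $X$ with $\fb X = 0$, one has $\Ext^i_A(X,R)\, \fb = 0$ for
all $i$, and the mirror condition holds.
\end{enumerate}
\end{dfn}

The cohomology of $DM$ is always finite on the right, and that of
$D^{\op}M$ on the left. Hence a symmetric complex is bifinite.

\begin{dfn} \cite[4.1]{YZ3}
Let $\bA$ be a factor ring of $A$. A dualizing complex $\bR$ over $\bA$
is {\em induced} by $R$ if there are morphisms $\bR \to R$ in
$\sD(A^{\en})$ whose adjoints give isomorphisms $\bR \cong D\bA$ in
$\sD(\bA \otimes A^{\op})$ and $\bR \cong D^{\op}\bA$ in
$\sD(A \otimes \bA^{\op})$.
\end{dfn}

\section{Preliminary Results}

We begin with four known facts.

\begin{lem} \label{lem.eval}
Let $L \in \sD^-(A)$ have finite cohomology modules, let
$X \in \sD^+(A \otimes B^{\op})$, and let $Z$ be a bounded below complex
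of flat $B$-modules. The natural morphism
\[ \RHom_A(L,X) \otimes_B Z \to \RHom_A(L, X \otimes_B Z) \]
is an isomorphism.
\end{lem}

\begin{proof}
Replace $L$ by a bounded above complex of finite projectives. The map of
complexes is then bijective.
\end{proof}

The next lemma is part of Foxby equivalence; see for instance \cite{CFH}.

\begin{lem} \label{lem.foxby}
Let $R$ be a dualizing complex and $X$ a bounded below complex of
injective $A$-modules. Then $Z := \Hom_A(R,X)$ is a bounded below complex
of flat $A$-modules, and evaluation $R \otimes_A Z \to X$ is a
quasi-isomorphism.
\end{lem}

\begin{proof}
It is enough to treat one injective module $X$. For a finite right module
$Y$ we have
\begin{equation} \label{eq.homeval}
Y \otimes_A \Hom_A(R^j, X) \cong \Hom_A(\Hom_{A^{\op}}(Y,R^j), X) ,
\end{equation}
since both sides are right exact in $Y$ and they agree for $Y = A$. The
right side is exact in $Y$, so $Z$ consists of flat modules. Let
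$L \to R$ be a resolution by finite projective right modules. The
composite $L \otimes_A Z \to R \otimes_A Z \to X$ is identified by
\eqref{eq.homeval} with $\Hom_A(-,X)$ applied to the quasi-isomorphism
$A \to \Hom_{A^{\op}}(L,R)$. Its first map is a quasi-isomorphism, and
hence so is the second.
\end{proof}

\begin{lem} \label{lem.tors}
Let $A$ be prime, and let $T$ be a $(B,A)$-bimodule that is finite over
$B$ and torsion over $A$. Then $T\fb = 0$ for some nonzero ideal $\fb$
of $A$.
\end{lem}

\begin{proof}
One regular element of $A$ kills a finite set of $B$-generators of $T$,
and so kills $T$.
\end{proof}

\begin{lem}[{\cite[4.12]{YZ2}, \cite[2.5]{YZ3}}] \label{lem.bass}
Let $X \in \sD^+(A)$. The multiplicity of $J(\fp)$ in degree $i$ of the
minimal injective resolution of $X$ is the length of the $Q(\fp)$-module
$Q(\fp) \otimes_{A/\fp} \Ext^i_A(A/\fp, X)$.
\end{lem}

The following exchange formula moves a bimodule from one variable of
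$\Phi$ to the other.

\begin{lem} \label{lem.exch}
Let $A$ and $B$ be noetherian, and let $M$ be an $(A,B)$-bimodule finite
on both sides. For $X \in \sD^+(A \otimes C^{\op})$ and
$Y \in \sD^+(C' \otimes B^{\op})$ there is an isomorphism
\[ \Phi_B(\RHom_A(M,X), Y) \cong \Phi_A(X, \RHom_{B^{\op}}(M,Y)) \]
in $\sD(C' \otimes C^{\op})$.
\end{lem}

\begin{proof}
Let $L \to M$ be a projective resolution over $A \otimes B^{\op}$. By
Lemma \ref{lem.eval} the map
$\Hom_A(L,X) \otimes Y \to \Hom_A(L, X \otimes Y)$ is a
quasi-isomorphism, and it respects all the actions. So the left side is
isomorphic to
\[ \Hom_{B^{\en}}(P_B, \Hom_A(L, X \otimes Y)) \cong
\Hom_{A \otimes B^{\op}}(L \otimes_B P_B, X \otimes Y) . \]
As $L \otimes_B P_B$ is again a projective resolution of $M$, this is
$\RHom_{A \otimes B^{\op}}(M, X \otimes Y)$. The mirror argument
identifies the right side with the same object.
\end{proof}

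In particular, if $\bA$ is a factor ring of $A$, $X$ is a complex of
$\bA$-modules and $Y$ is a complex of right $A$-modules, then
\begin{equation} \label{eq.factor}
\Phi_A(X,Y) \cong \Phi_{\bA}(X, \RHom_{A^{\op}}(\bA, Y)) .
\end{equation}

The next lemma says that a rigid complex is a unit for $\Phi$ on finite
modules. It is a variant of the reduction formulas for Hochschild
cohomology in \cite{AILN} and \cite{Sh}.

\begin{lem} \label{lem.unit}
Let $R$ be a rigid dualizing complex, and let
$X \in \sD^{\bd}(A \otimes B^{\op})$ have cohomology finite over $A$.
Then $\Phi(X,R) \cong X$ in $\sD(A \otimes B^{\op})$.
\end{lem}

\begin{proof}
Let $L$ be a bounded above projective resolution of $DX$ over
$B \otimes A^{\op}$, so that $X \cong \Hom_{A^{\op}}(L,R)$. By Lemma
\ref{lem.eval}, $X \otimes R \cong \Hom_{A^{\op}}(L, R \otimes R)$, where
$\Hom$ refers to the right action on the first factor. Apply
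$\Hom_{A^{\en}}(P_A,-)$ and interchange the two $\Hom$ functors. We get
\[ \Phi(X,R) \cong \Hom_{A^{\op}}(L, \Phi(R,R)) \cong
\Hom_{A^{\op}}(L,R) \cong X . \qedhere \]
\end{proof}

\section{Symmetry of the Duality}

We want to apply Lemma \ref{lem.unit} to $X = DM$, but this complex is
not yet known to have finite cohomology on the left. So we extend the
lemma to arbitrary $X$. This is where admissibility enters. Under (A1)
the point is that the countable dimension of the cohomology of
$\Phi(R,R)$ forces a Mittag-Leffler condition. The argument is a linear
version of Gray's observation \cite{Gr} on towers of countable groups.

Below, ``countable'' includes finite. A tower $(C_n)$ is {\em pro-zero}
if for each $n$ some transition map $C_m \to C_n$ vanishes. Such a tower
has $\lim = \lim^1 = 0$.

\begin{lem} \label{lem.tower}
Let $(T_n)$ be a tower of vector spaces. Assume that each $T_n$, the
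limit $T := \lim T_n$, and $\lim^1 T_n$ all have countable dimension.
Then $T \to T_n$ is injective for large $n$, and the tower of cokernels
is pro-zero. In particular $\lim^1 T_n = 0$.
\end{lem}

\begin{proof}
The limit of a tower of surjections is isomorphic to the product of the
first term and the kernels. If it has countable dimension, then almost
all of these surjections are therefore bijective.

Fix $n$, and let $V_m \subseteq T_n$ be the image of $T_m$ for
$m \geq n$. The space $\lim^1 V_m$ is a quotient of $\lim^1 T_m$. The
exact sequence
\[ T_n \to \lim\nolimits_m T_n/V_m \to \lim\nolimits^1_m V_m \]
shows that its middle term has countable dimension. Hence $V_m$ is
eventually constant, say equal to $T'_n$. The spaces $T'_n$ form a tower
of surjections with limit $T$, so $T \cong T'_n$ for large $n$. The tower
$(T_n/T'_n)$ is pro-zero by construction.
\end{proof}

\begin{prop} \label{prop.flat}
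Let $A$ be admissible and $R$ a rigid dualizing complex. Let $W$ and $Z$
be bounded below complexes of flat right and flat left modules
respectively. Then the natural map
\[ \theta : W \otimes_A \Phi(R,R) \otimes_A Z \to
\Phi(R \otimes_A Z,\, W \otimes_A R) \]
is a quasi-isomorphism.
\end{prop}

\begin{proof}
Both sides are total complexes of triple complexes bounded below in all
three directions. So we may assume that $W$ and $Z$ are modules. For any
bounded above complex $P$ of $A^{\en}$-modules there is a natural map
\[ \theta_P : W \otimes_A \Hom_{A^{\en}}(P, R \otimes R) \otimes_A Z \to
\Hom_{A^{\en}}(P, (R \otimes_A Z) \otimes (W \otimes_A R)) , \]
and it is bijective if each term of $P$ is finite projective. Under (A2)
the complex $P_A$ is homotopy equivalent to such a $P$, and we are done.

Assume (A1). Then $A$ has countable dimension, so $P_A$ has a countable
basis over $A^{\en}$. Since $P_A$ is bounded above, each basis element
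lies in a subcomplex spanned by finitely many basis elements. Thus $P_A$
is the union of a chain $P_1 \subseteq P_2 \subseteq \cdots$ of such
subcomplexes. Define towers of $A$-bimodules by
\[ T^i_n := \HH^i \Hom_{A^{\en}}(P_n, R \otimes R) . \]
They have countable dimension, because the cohomology of $R \otimes R$
does. The restriction maps between the $\Hom$ complexes are surjective,
so there are Milnor exact sequences \cite[3.5.8]{We}
\[ 0 \to \lim\nolimits^1 T^{i-1}_n \to \HH^i \Phi(R,R) \to
\lim T^i_n \to 0 . \]
By rigidity the middle term is isomorphic to $\HH^i R$, which has
countable dimension. Hence Lemma \ref{lem.tower} applies to every tower
$(T^i_n)$. It shows that $T^i := \HH^i \Phi(R,R)$ embeds in $T^i_n$ for
large $n$, with pro-zero cokernels.

The exact functor $W \otimes_A - \otimes_A Z$ preserves this property. So
the tower $(W \otimes_A T^i_n \otimes_A Z)$ has limit
$W \otimes_A T^i \otimes_A Z$ and vanishing $\lim^1$. As the maps
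$\theta_{P_n}$ are bijective, these are the towers in the Milnor
sequences for the target of $\theta$. It follows that $\HH^i \theta$ is
bijective.
\end{proof}

\begin{prop} \label{prop.unit}
Let $A$ be admissible, $R$ a rigid dualizing complex, and
$X \in \sD^+(A \otimes B^{\op})$ arbitrary.
\begin{enumerate}
\item $\Phi(X,R) \cong X$ in $\sD(A \otimes B^{\op})$.
\item If $W$ is a bounded complex of flat right $A$-modules, then
$\Phi(X, W \otimes_A R) \cong W \otimes_A X$ in $\sD(B^{\op})$.
\end{enumerate}
\end{prop}

\begin{proof}
We may take $X$ to be a bounded below complex of injective
$A \otimes B^{\op}$-modules. These are injective over $A$. Put
$Z := \Hom_A(R,X)$, a complex of $(A,B)$-bimodules. Lemma
\ref{lem.foxby}, Proposition \ref{prop.flat} and rigidity give
\[ \begin{aligned}
\Phi(X, W \otimes_A R) & \cong \Phi(R \otimes_A Z, W \otimes_A R)
\cong W \otimes_A \Phi(R,R) \otimes_A Z \\
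& \cong W \otimes_A R \otimes_A Z \cong W \otimes_A X .
\end{aligned} \]
For the third step, note that the rigidity isomorphism is represented by
quasi-isomorphisms of bounded below complexes of bimodules, and
$W \otimes_A - \otimes_A Z$ preserves those. This proves (2). For $W = A$
every map respects the left $A$-action, which gives (1).
\end{proof}

\begin{thm} \label{thm.sym2}
Let $R$ be a rigid dualizing complex over a noetherian ring $A$. If $A$
is admissible, or if $R$ is bifinite, then $R$ is symmetric.
\end{thm}

\begin{proof}
Let $M$ be a bimodule finite on both sides. In $\sD(A^{\en})$ we have
\[ DM \cong \Phi(DM, R) \cong \Phi(R, D^{\op}M) \cong D^{\op}M . \]
The middle isomorphism is Lemma \ref{lem.exch} with $X = Y = R$. The
outer ones come from Proposition \ref{prop.unit}(1) and its mirror if $A$
is admissible, and from Lemma \ref{lem.unit} and its mirror if $R$ is
bifinite.
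\end{proof}

\section{Traces for Factor Rings}

For a factor ring $\bA$, symmetry identifies a complex of
$(\bA,A)$-bimodules with a complex of $(A,\bA)$-bimodules, but only over
$A^{\en}$. To obtain a complex of $\bA$-bimodules we truncate a DG
endomorphism algebra, as Keller does for tilting complexes in \cite{Ke1}.

\begin{thm} \label{thm.trace}
Let $R$ be a symmetric dualizing complex over $A$, and let
$\bA = A/\fa$ be a factor ring. Then $R$ induces a dualizing complex
$\bR$ over $\bA$. If $R$ is rigid, so is $\bR$.
\end{thm}

\begin{proof}
Put $N := D\bA$ and $N' := D^{\op}\bA$. These are subcomplexes of $R$.
The terms of $N$ are injective left $\bA$-modules, and those of $N'$ are
injective right $\bA$-modules. By hypothesis $N \cong N'$ in
$\sD(A^{\en})$.

\medskip \noindent
Step 1. Consider the DG algebra
\[ \mathcal{E} := \Hom_{\bA^{\op}}(N',N') = \Hom_{A^{\op}}(N',R) , \]
with the homomorphism $\lambda : A \to \mathcal{E}$ given by the left
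action on $N'$. In $\sD(A^{\en})$ we have
$\mathcal{E} = D^{\op}N' \cong D^{\op}D\bA \cong \bA$. So
$\HH^i \mathcal{E} = 0$ for $i \neq 0$, and $\HH^0 \mathcal{E}$ is a free
left $\bA$-module on a generator $u$ that commutes with $\bA$. Write
$1 = zu$ and $u^2 = wu$ with $z, w \in \bA$. Then $z$ is central, and
$u = zu^2 = zwu$, so $z$ is a unit. Therefore $\lambda$ induces a ring
isomorphism $\bA \cong \HH^0 \mathcal{E}$. By the mirror argument, right
multiplication gives a quasi-isomorphism $\bA \to \Hom_{\bA}(N,N)$.

\medskip \noindent
Step 2. Let $\mathcal{E}' \subseteq \mathcal{E}$ be the DG subalgebra
consisting of the components of negative degree and the $0$-cocycles. It
contains $\lambda(A)$. By Step 1 there is a quasi-isomorphism of DG
algebras $\pi : \mathcal{E}' \to \bA$ such that $\pi\lambda$ is the
projection. Restriction along a quasi-isomorphism of DG algebras is a
derived equivalence \cite[6.1]{Ke2}. Applying this to
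$\mathcal{E}' \otimes \bA^{\op} \to \bA^{\en}$, we find
$\bR \in \sD^{\bd}(\bA^{\en})$ with $\bR \cong N'$ in
$\sD(\mathcal{E}' \otimes \bA^{\op})$, and hence in
$\sD(A \otimes \bA^{\op})$. Let $\opn{Tr} : \bR \to R$ be the composite
of this isomorphism with the inclusion $N' \subseteq R$.

\medskip \noindent
Step 3. By adjunction $\opn{Tr} = \iota \alpha$, where $\iota$ is the
inclusion $N \subseteq R$ and $\alpha : \bR \to N$ is a morphism in
$\sD(\bA \otimes A^{\op})$. We claim that $\alpha$ is an isomorphism.
Both complexes have cohomology finite on the right, so it suffices to
check this after applying $D^{\op}$. The complexes $D^{\op}N$ and
$D^{\op}\bR$ have cohomology only in degree $0$. By biduality,
$\HH^0 D^{\op}N$ is the free left $\bA$-module on $\iota$. By Step 1,
$\HH^0 D^{\op}\bR$ is the free left $\bA$-module on $\opn{Tr}$. The
$A$-linear map $\HH^0 D^{\op}\alpha$ sends $\iota$ to $\opn{Tr}$, so it
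is bijective.

Now $\bR$ is isomorphic to $N$ and to $N'$. It therefore has finite
injective dimension and finite cohomology on each side, and by Step 1 the
two canonical morphisms are isomorphisms. So $\bR$ is dualizing, and it
is induced by $R$.

\medskip \noindent
Step 4. Suppose $R$ is rigid, and put $S := \Phi_{\bA}(\bR,\bR)$. By
\eqref{eq.factor} and Lemma \ref{lem.unit},
\[ S \cong \Phi_{\bA}(\bR, N') \cong \Phi_A(\bR, R) \cong \bR \]
in $\sD(A \otimes \bA^{\op})$. Let $\beta : \bR \to S$ be such an
isomorphism. The complex
$G := \RHom_{\bA^{\op}}(\bR, S) \in \sD(\bA^{\en})$ has cohomology only
in degree $0$, and the class of $\beta$ in $\HH^0 G$ commutes with $\bA$.
This class defines a morphism $\bA \to G$ in $\sD(\bA^{\en})$. Its
adjoint $\bR \to S$ agrees with $\beta$ in $\sD(\bA^{\op})$, and so is an
isomorphism in $\sD(\bA^{\en})$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm.sym}}]
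Combine Theorems \ref{thm.sym2} and \ref{thm.trace}.
\end{proof}

We write $R_{A/\fa}$ for the induced complex.

\begin{cor} \label{cor.ann}
If $R$ is symmetric, then $R$ and all the complexes $R_{A/\fa}$ preserve
annihilators.
\end{cor}

\begin{proof}
For an $A/\fb$-module $X$, adjunction gives
\begin{equation} \label{eq.adj}
\RHom_A(X,R) \cong \RHom_{A/\fb}(X, R_{A/\fb}) ,
\end{equation}
compatibly with the right $A$-actions and with any right action on $X$.
The cohomology of the right side is killed by $\fb$. For
$\fa \subseteq \fb$, use \eqref{eq.adj} for both ideals. The mirror
statements follow in the same way.
\end{proof}

\section{Multiplicity, Part I: Prime Ideals}

The first result is an analogue of \cite[Proposition 3.3]{YZ3}. There the
Auslander property is used to compare left and right torsion. Here we use
annihilators instead.

\begin{prop} \label{prop.generic}
Let $A$ be a prime noetherian ring with ring of fractions $Q$, and let
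$R$ be a dualizing complex that preserves annihilators. There are an
integer $d$ and a $Q$-bimodule $L$, free of rank one on each side, such
that
\[ Q \otimes_A R \cong L[d] \cong R \otimes_A Q
\quad \text{in } \sD(A^{\en}) . \]
\end{prop}

\begin{proof}
Put $W := Q \otimes_A R$. Let $\fb$ be a nonzero ideal; it contains a
regular element. By Lemma \ref{lem.eval} and the hypothesis,
\[ \RHom_{A^{\op}}(A/\fb, W) \cong
Q \otimes_A \RHom_{A^{\op}}(A/\fb, R) = 0 . \]
Also $\RHom_{A^{\op}}(A/\fb, V) = 0$ for every right $Q$-module $V$,
because $(A/\fb) \otimes_A Q = 0$.

We show by induction on $i$ that $\HH^i W$ is a right $Q$-module. Assume
this in all degrees below $i$. The two vanishing statements give
$\RHom_{A^{\op}}(A/\fb, \tau_{\geq i} W) = 0$, and so
$\Hom_{A^{\op}}(A/\fb, \HH^i W) = 0$, for all $\fb \neq 0$. The left
$Q$-module $\HH^i W$ has finite length. Its right torsion submodule is a
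left $Q$-submodule, so it is killed by a nonzero ideal (Lemma
\ref{lem.tors}), and therefore vanishes. Thus regular elements of $A$ act
injectively on the right of $\HH^i W$. By finite length they act
bijectively. This completes the induction.

It follows that $Q \otimes_A R \to R_Q := Q \otimes_A R \otimes_A Q$ is a
quasi-isomorphism. By the mirror argument so is
$R \otimes_A Q \to R_Q$. Using Lemma \ref{lem.eval} again,
\[ \RHom_Q(R_Q,R_Q) \cong \RHom_A(R, R \otimes_A Q) \cong
\RHom_A(R,R) \otimes_A Q \cong Q , \]
where $q \in Q$ corresponds to right multiplication by $q$. Over a simple
artinian ring every complex is isomorphic to the sum of its shifted
cohomologies, and there is a nonzero map between any two nonzero modules.
Hence $R_Q \cong L[d]$ for a single bimodule $L$, and
$\opn{End}_Q(L) \cong Q^{\op}$. Comparing the sizes of these two matrix
rings, we see that $L$ and $Q$ have the same length on the left. The same
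holds on the right.
\end{proof}

For the rest of this section $R$ is a symmetric dualizing complex over
$A$, with minimal injective resolution $R \to I$. By Corollary
\ref{cor.ann}, the proposition applies to $R_{A/\fp}$ for each prime
$\fp$. We denote the resulting integer and bimodule by $d(\fp)$ and
$L(\fp)$. The bimodule $L(\fp)$ is injective over $A/\fp$ on each side.
So \eqref{eq.adj} and Lemma \ref{lem.eval} give, for a finite
$A/\fp$-module $X$,
\begin{equation} \label{eq.generic}
\Ext^i_A(X,R) \otimes_{A/\fp} Q(\fp) \cong
\begin{cases}
\Hom_{A/\fp}(X, L(\fp)) & \text{if } i = -d(\fp), \\
0 & \text{otherwise.}
\end{cases}
\end{equation}

\begin{thm} \label{thm.mult}
Let $R$ be a symmetric dualizing complex over a noetherian ring $A$.
\begin{enumerate}
\item $\mu_i(\fp) = \Grank A/\fp$ if $i = -d(\fp)$, and $\mu_i(\fp) = 0$
otherwise.
\item For every proper ideal $\fa$,
\[ -j_R(A/\fa) = \max \{ d(\fq) \mid \fq \supseteq \fa \text{ prime} \} . \]
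\item If $R$ is Auslander, then $d(\fp) = \Cdim A/\fp$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Lemma \ref{lem.bass}, $\mu_i(\fp)$ is the length of
$Q(\fp) \otimes_{A/\fp} \HH^i R_{A/\fp}$. This module is $L(\fp)$ for
$i = -d(\fp)$ and zero otherwise.

\medskip \noindent
(2) Put $j := j_R(A/\fa)$. The complex $\Hom_A(A/\fa, I)$ is a minimal
injective complex over $A/\fa$, so its first nonzero term lies in degree
$j$. If $\fq \supseteq \fa$, then $J(\fq)$ contributes to its term of
degree $-d(\fq)$. Hence $d(\fq) \leq -j$.

Let $\omega := \HH^j R_{A/\fa}$, and let $\fq$ be maximal among the
annihilators of nonzero left submodules of $\omega$. This is a prime
ideal containing $\fa$. Since $\omega$ is the lowest cohomology,
\[ \Ext^j_A(A/\fq, R) \cong \Hom_A(A/\fq, \omega) \neq 0 . \]
This bimodule is finite on the right. By the mirror of Lemma
\ref{lem.tors} and the maximality of $\fq$, it is torsion-free as a left
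$A/\fq$-module. So $\mu_j(\fq) > 0$, which means $d(\fq) = -j$.

\medskip \noindent
(3) By (2), $\Cdim A/\fp = d(\fq) \leq \Cdim A/\fq$ for some prime
$\fq \supseteq \fp$. A proper factor of $A/\fp$ has smaller canonical
dimension, so $\fq = \fp$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm.main}}]
By Theorem \ref{thm.sym2}, $R$ is symmetric. In view of Theorem
\ref{thm.mult}, it remains to show that $\Ext^j_{Q^{\en}}(Q,Q^{\en})$ is
nonzero precisely for $j = d(\fp)$.

Put $\bA := A/\fp$, and let $E$ be the injective hull of $\bA$ as a right
$A$-module, so that $\Hom_{A^{\op}}(\bA, E) \cong Q$. By the mirror of
Lemma \ref{lem.foxby}, $W := \Hom_{A^{\op}}(R,E)$ is a bounded complex of
flat right modules with $W \otimes_A R \cong E$. The complex
$Q \otimes_{\bA} P_{\bA} \otimes_{\bA} Q$ is a free resolution of $Q$
over $Q^{\en}$. From this, \eqref{eq.factor} and Proposition
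\ref{prop.unit}(2) we get
\[ \RHom_{Q^{\en}}(Q, Q^{\en}) \cong \Phi_{\bA}(Q,Q) \cong
\Phi_A(Q,E) \cong W \otimes_A Q \]
in $\sD(\kk)$. By the mirror of \eqref{eq.homeval},
$W \otimes_A \bA \cong \Hom_{A^{\op}}(D\bA, E)$. The $j$th cohomology of
this complex is the right $\bA$-module
\[ \Hom_{A^{\op}}(\HH^{-j} R_{\bA}, E) \cong
\Hom_{Q^{\op}}(\HH^{-j} R_{\bA} \otimes_{\bA} Q,\, Q) . \]
It is zero for $j \neq d(\fp)$. For $j = d(\fp)$ it is the nonzero right
$Q$-module $\Hom_{Q^{\op}}(L(\fp), Q)$. Applying the exact functor
$- \otimes_{\bA} Q$ finishes the proof.
\end{proof}

\section{Multiplicity, Part II: The Other Injectives}

In this section $R$ is again symmetric, with minimal injective resolution
$I$. Let $E$ be an indecomposable injective $A$-module, and let
$\mu_i(E)$ be its multiplicity in $I^i$. Let $\fp$ be the associated
prime of $E$, and put $E_0 := \Hom_A(A/\fp, E) \subseteq E$. Every
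nonzero submodule of $E_0$ has annihilator exactly $\fp$. If
$E \not\cong J(\fp)$, then $E_0$ is a torsion $A/\fp$-module, for
otherwise it would contain a copy of a nonzero left ideal of $A/\fp$.

We compute $\mu_i(E)$ by germs of extensions, following Kanda \cite{Ka}.
The nonzero submodules of $E$ are directed by reverse inclusion, and the
finite submodules of $E_0$ are cofinal. Put
\[ V^i := \varinjlim_{0 \neq M \subseteq E} \Ext^i_A(M,R) . \]
The ring $\opn{End}_A(E)$ acts on $V^i$ by precomposition, and
endomorphisms with nonzero kernel act as zero. So $V^i$ is a vector space
over the residue division ring $\Delta$ of $\opn{End}_A(E)$. It is also a
right $A$-module, and the two actions commute.

\begin{lem} \label{lem.germ}
$\dim_{\Delta} V^i = \mu_i(E)$.
\end{lem}

\begin{proof}
The functor $\Gamma(X) := \varinjlim_M \Hom_A(M,X)$ commutes with direct
sums, and $\Gamma(E) = \Delta$. A germ is nonzero exactly when it is
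represented by an injective map, so $\Gamma$ kills the other
indecomposable injectives. Hence $\dim_{\Delta} \Gamma(I^i) = \mu_i(E)$.
The cocycles are essential in $I^i$, so every germ is represented by a
map into the cocycles. Thus $\Gamma(I)$ has zero differential, and
$V^i = \HH^i \Gamma(I) = \Gamma(I^i)$.
\end{proof}

\begin{lem} \label{lem.shrink}
Suppose $E \not\cong J(\fp)$ and $\mu_i(E)$ is finite. Then there is an
ideal $\fb_i \supsetneq \fp$ with the following property. Every nonzero
finite submodule $M \subseteq E_0$ has a nonzero submodule $M'$ such that
\[ \fb_i \cdot F^i M' \subseteq F^{i+1} M , \]
where $F$ is the filtration \eqref{eq.filt}.
\end{lem}

\begin{proof}
Each finite $M \subseteq E_0$ is torsion over $A/\fp$. By
\eqref{eq.generic}, $\Ext^i_A(M,R)$ is then a torsion right
$A/\fp$-module. So $V^i$ is torsion too. It has finite dimension over
$\Delta$, so Lemma \ref{lem.tors} gives an ideal $\fb_i \supsetneq \fp$
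with $V^i \fb_i = 0$.

Fix $M$. The finite right module $\Ext^i_A(M,R)\, \fb_i$ maps to zero in
$V^i$, and hence in $\Ext^i_A(M',R)$ for some nonzero $M' \subseteq M$.
Thus $\Ext^i_A(M,R) \to \Ext^i_A(M',R)$ factors through a finite right
module $Y$ with $Y\fb_i = 0$. The induced map
\[ \Ext^i_{A^{\op}}(\Ext^i_A(M',R),R) \to
\Ext^i_{A^{\op}}(\Ext^i_A(M,R),R) \]
factors through $\Ext^i_{A^{\op}}(Y,R)$, which is killed by $\fb_i$
(Corollary \ref{cor.ann}). By functoriality, $\fb_i$ kills the image of
$F^i M'/F^{i+1} M' \to F^i M/F^{i+1} M$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm.wild}}]
By Theorem \ref{thm.sym2}, $R$ is symmetric. Suppose that every
$\mu_i(E)$ is finite. With $a$ and $b$ as in \eqref{eq.filt}, start from
any nonzero finite $M_{b+1} \subseteq E_0$. By Lemma \ref{lem.shrink}
there are nonzero submodules
$M_{b+1} \supseteq M_b \supseteq \cdots \supseteq M_a$ with
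$\fb_i F^i M_i \subseteq F^{i+1} M_{i+1}$ for $a \leq i \leq b$. Then
\[ \fb_b \cdots \fb_{a+1} \fb_a M_a \subseteq F^{b+1} M_{b+1} = 0 . \]
The annihilator of $M_a$ is the prime ideal $\fp$, which contains none of
the $\fb_i$. This is a contradiction.

Now let $R$ be Auslander, and choose a finite $M \subseteq E_0$ with
$\Cdim M = n$. Every nonzero submodule $M' \subseteq M$ has
$\Cdim M' = n$. So $\Ext^p_A(M',R) = 0$ for $p < -n$, and
$F^{-n} M' = M'$. The Auslander property gives
$\Cdim F^{-n+1} M \leq n-1$, so $F^{-n+1} M = 0$. If $\mu_{-n}(E)$ were
finite, Lemma \ref{lem.shrink} would yield a nonzero $M' \subseteq M$
with $\fb_{-n} M' = 0$. This is impossible.
\end{proof}

\section{Examples}

\begin{exa} \label{exa.hopf}
A noetherian Hopf algebra $A$, with antipode $S$, satisfies (A2). This is
well known, and here is the argument. Let $A$ act on the right of the
free bimodule $A \otimes A$ by
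$(x \otimes y) * a := \sum x a_1 \otimes S(a_2) y$. The bijection
$x \otimes y \mapsto \sum x_1 \otimes x_2 y$ turns $*$ into right
multiplication on the first factor. So $A \otimes A$ is a free right
module under $*$, and $(A \otimes A) \otimes_A \kk \cong A$ as bimodules.
Now apply $(A \otimes A) \otimes_A -$ to a resolution of $\kk$ by finite
free $A$-modules.
\end{exa}

\begin{proof}[Proof of Corollary \textup{\ref{cor.gor}}]
The ring $A$ satisfies (A2) in cases (a) and (c), and (A1) in case (b).
In each case it has a rigid dualizing complex $R = A^{\sigma}[n]$ for
some automorphism $\sigma$. For (a) this is \cite[Proposition 8.4]{VdB},
for (b) it is \cite[Corollary 4.14]{Ye} with
\cite[Proposition 8.2]{VdB}, and for (c) it is
\cite[Proposition 4.5]{BZ}. As a complex of left modules $R \cong A[n]$,
and $R$ is Auslander when $A$ is Auslander Gorenstein. Apply Theorem
\ref{thm.main} and shift by $n$.
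\end{proof}

\begin{exa} \label{exa.group}
Let $G$ be a polycyclic-by-finite group of Hirsch number $h$. By
\cite[Theorem 6.7]{BZ}, $\kk G$ is Auslander Gorenstein and AS-Gorenstein
of injective dimension $h$. So in the minimal injective resolution of
$\kk G$, the injective $J(\fp)$ occurs only in degree
$\min \{ i \mid \Ext^i_{\kk G}(\kk G/\fp, \kk G) \neq 0 \}$, with
multiplicity $\Grank \kk G/\fp$. Moreover every factor ring of $\kk G$
has a rigid dualizing complex.

If $G$ is not nilpotent-by-finite, then $\kk G$ has exponential growth by
the Milnor-Wolf theorem \cite[Chapter 11]{KL}. A noetherian connected
graded algebra has subexponential growth \cite{StZ}. So $\kk G$ has no
filtration with noetherian connected associated graded ring, and
\cite[Theorem 0.1]{YZ3} does not apply to it.
\end{exa}

The next example shows that Theorem \ref{thm.wild} cannot be strengthened
to say that each $\mu_i(E)$ is zero or infinite.

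\begin{exa} \label{exa.sl3}
Let $\kk = \mathbb{C}$ and $A = U(\mathfrak{sl}_3)$. Its rigid dualizing
complex $R$ is Auslander, with $\Cdim = \GKdim$ \cite[6.9]{YZ1}. A finite
left or right module $X$ with $\GKdim X \leq 1$ is finite dimensional.
Indeed $\GKdim A/\opn{Ann} X \leq 2 \GKdim X \leq 2$ by
\cite[Theorem 9.11]{KL}, while nonzero coadjoint orbits have dimension at
least $4$.

Induce the trivial module from a parabolic subalgebra of codimension $2$.
The result is a highest weight module of GK-dimension $2$ with unique
simple quotient $\mathbb{C}$. Let $S$ be a simple quotient of its maximal
submodule. Then $\Ext^1_A(\mathbb{C},S) \neq 0$, so $S$ is infinite
dimensional by Weyl's theorem, and $\GKdim S = 2$.

By the Auslander property, $\Ext^i_A(S,R)$ vanishes unless
$-2 \leq i \leq 0$, and it is finite dimensional for $i = -1, 0$. If it
vanished for both of these values, $DS$ would be concentrated in degree
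$-2$. As $D\mathbb{C}$ is concentrated in degree $0$, we would get
\[ \Ext^1_A(\mathbb{C},S) \cong
\Hom_{\sD(A^{\op})}(DS, (D\mathbb{C})[1]) = 0 , \]
which is false. Let $E$ be the injective hull of $S$. Since
$\opn{End}_A(S) = \mathbb{C}$, Lemma \ref{lem.germ} gives
$\mu_i(E) = \dim_{\mathbb{C}} \Ext^i_A(S,R)$. So $E$ has finite positive
multiplicity in $I^{-1}$ or in $I^0$. It also occurs in $I^{-2}$. By
Theorem \ref{thm.main} it is not of the form $J(\fp)$, and by Theorem
\ref{thm.wild} its multiplicity in $I^{-2}$ is infinite.
\end{exa}

\begin{rem}
Rigidity cannot be replaced by the Auslander property. The ring $A$ of
upper triangular $2 \times 2$ matrices is an Auslander dualizing complex
over itself. In its resolution one injective $J(\fp)$ has multiplicity
$2$, although $\Grank A/\fp = 1$; see \cite[Example 6.2]{YZ3}.
\end{rem}

\section{Miscellaneous}

We now prove Theorem \ref{thm.fbn}. Throughout the section $R$ is a
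symmetric dualizing complex over $A$. The first lemma shows that primes
joined by a noetherian bimodule contribute to the same term of the
resolution.

\begin{lem} \label{lem.bond}
Let $M$ be an $(A/\fp, A/\fq)$-bimodule, finite on both sides, such that
$Q(\fp) \otimes_{A/\fp} M \otimes_{A/\fq} Q(\fq) \neq 0$. Then
$d(\fp) = d(\fq)$.
\end{lem}

\begin{proof}
Factor out the largest sub-bimodule that is killed by this two-sided
localization. We may then assume that $M$ is nonzero and torsion-free on
both sides. Regular elements of $A/\fq$ act injectively, and so
bijectively, on the finite length module
$M' := Q(\fp) \otimes_{A/\fp} M$. By \eqref{eq.generic},
\[ \HH^{-d(\fp)}(DM) \otimes_{A/\fp} Q(\fp) \cong
\Hom_{Q(\fp)}(M', L(\fp)) , \]
and this is a nonzero left $Q(\fq)$-module. Hence $\HH^{-d(\fp)}(DM)$ is
not torsion as a left $A/\fq$-module. By the mirror of
\eqref{eq.generic}, $\HH^i(D^{\op}M)$ is a torsion left $A/\fq$-module
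for all $i \neq -d(\fq)$. Since $DM \cong D^{\op}M$, we get
$d(\fp) = d(\fq)$.
\end{proof}

\begin{lem} \label{lem.L}
Let $\fq$ be a prime ideal, and regard $L(\fq)$ as a left $A$-module.
\begin{enumerate}
\item $\Ext^i_A(D^{\op}Y, L(\fq)) = 0$ for every finite right module $Y$
and all $i < d(\fq)$.
\item If $J(\fp)$ occurs in the minimal injective resolution of $L(\fq)$,
then $d(\fp) = d(\fq)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $d := d(\fq)$. For $C \in \sD^{\bd}(A)$ with finite cohomology, Lemma
\ref{lem.eval} gives
\[ \Ext^i_A(C, L(\fq)) \cong
\Ext^{i-d}_A(C, R_{A/\fq}) \otimes_{A/\fq} Q(\fq) . \]

\noindent
(1) Take $C = D^{\op}Y$. Since $R_{A/\fq} \cong D^{\op}(A/\fq)$, duality
identifies $\Ext^{i-d}_A(C, R_{A/\fq})$ with
$\Ext^{i-d}_{A^{\op}}(A/\fq, Y)$. This vanishes for $i < d$.

\medskip \noindent
(2) Suppose $J(\fp)$ occurs in degree $i$. Take $C = A/\fp$, and put
\[ M := \Ext^{i-d}_A(A/\fp, R_{A/\fq}) \cong
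\HH^{i-d} D(A/\fq \otimes^{\mathrm{L}}_A A/\fp) . \]
The bimodules $\opn{Tor}^A_j(A/\fq, A/\fp)$ are finite on both sides, and
$R$ is bounded and bifinite. So $M$ is finite on both sides. By Lemma
\ref{lem.bass},
$Q(\fp) \otimes_{A/\fp} M \otimes_{A/\fq} Q(\fq) \neq 0$. Apply Lemma
\ref{lem.bond}.
\end{proof}

\begin{prop} \label{prop.fbn}
A symmetric dualizing complex over an FBN ring is Auslander.
\end{prop}

\begin{proof}
Over an FBN ring every indecomposable injective has the form $J(\fp)$
\cite{GW}. For a finite module $X$ put
\[ \delta(X) := \sup \{ d(\fp) \mid \Hom_A(X, J(\fp)) \neq 0 \} . \]
This number does not increase on passing to submodules or quotients.
Theorem \ref{thm.mult}(1) gives $j_R(X) \geq -\delta(X)$, and Lemma
\ref{lem.L}(2) gives
\begin{equation} \label{eq.vanish}
\RHom_A(X, L(\fq)) = 0 \quad \text{if } \delta(X) < d(\fq) .
\end{equation}
By left-right symmetry it suffices to prove that $\delta(\HH^q C) \leq -q$
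for all $q$, where $C := D^{\op}Y$ and $Y$ is a finite right module.

Suppose not, and take the largest $q$ with $\delta(\HH^q C) > -q$. As
$\HH^q C$ is noetherian, it has a quotient $X$ with $\delta(X) > -q$, all
of whose proper quotients have $\delta \leq -q$. Choose a prime $\fq$
with $d(\fq) > -q$ and a nonzero map $X \to J(\fq)$. Its image has
$\delta > -q$, so the map is injective. Hence
$X' := \{ x \in X \mid \fq x = 0 \}$ is nonzero and embeds in $L(\fq)$.
We have $\delta(X/X') \leq -q$, so by \eqref{eq.vanish} the embedding
extends to $X$. Thus $\Hom_A(\HH^q C, L(\fq)) \neq 0$.

For $p > q$ we have $\delta(\HH^p C) \leq -p < d(\fq)$. So
$\RHom_A(\tau_{>q} C, L(\fq)) = 0$ by \eqref{eq.vanish}, and
\[ \Ext^{-q}_A(C, L(\fq)) \cong \Ext^{-q}_A(\tau_{\leq q} C, L(\fq))
\cong \Hom_A(\HH^q C, L(\fq)) \neq 0 . \]
Since $-q < d(\fq)$, this contradicts Lemma \ref{lem.L}(1).
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm.fbn}}]
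A noetherian PI ring is FBN, and every dualizing complex over it is
bifinite by \cite[Lemma 2.1(1)]{YZ3}. So in both cases $R$ is symmetric,
by Theorem \ref{thm.sym2}. It is Auslander by Proposition \ref{prop.fbn}.
The decomposition follows from parts (1) and (3) of Theorem
\ref{thm.mult}.
\end{proof}

\begin{rem} \label{rem.open}
The strongest statement one could hope for is this: for {\em every}
noetherian ring with a rigid dualizing complex, $J(\fp)$ occurs only in
degree $j_R(A/\fp)$, with multiplicity $\Grank A/\fp$. We have not proved
it. Two things are missing.

\medskip \noindent
(1) Admissibility is used only through Proposition \ref{prop.flat}. By
Theorem \ref{thm.sym2}, the conclusions of Theorems \ref{thm.wild},
\ref{thm.sym} and \ref{thm.mult} hold for a bifinite rigid dualizing
complex over any noetherian ring. We do not know whether a rigid
dualizing complex over a ring that is not admissible must be bifinite.

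\medskip \noindent
(2) For admissible $A$, Theorem \ref{thm.mult}(2) gives
$-j_R(A/\fp) = \max_{\fq \supseteq \fp} t(\fq)$. So the degree is
$j_R(A/\fp)$ for all $\fp$ if and only if $\fp \subseteq \fq$ implies
$t(\fq) \leq t(\fp)$. This holds when $R$ is Auslander, which is the
setting in which the canonical dimension is defined. We do not know
whether it holds in general.
\end{rem}

\end{document}
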